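\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\sgn}{sgn}

\title{Medians, Maximal Functions, and Sobolev Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kinnunen \cite{Kin} proved that the Hardy--Littlewood maximal operator is bounded on $W^{1,p}(\R^n)$ for $1<p\le\infty$. We show that this theorem is false, in every dimension, when averages are replaced by medians, and that it becomes true again for large $p$. On the line, the centered median maximal operator is bounded on $W^{1,p}$ if and only if $p>2$. For $n\ge2$ it is bounded when $p>4$, both for Euclidean balls and for cubes. It is unbounded for cubes when $p<2+\sqrt2$, and for Euclidean balls when $p<n/(n-1)$. The uncentered operator is bounded for all $1\le p\le\infty$. As a consequence, Weigt's perimeter estimate for the level sets of the uncentered Hardy--Littlewood maximal function of a set has no centered analogue.
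\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Quick overview}

The regularity theory of maximal functions began with Kinnunen's inequality $\|\nabla Mf\|_p\le C\|\nabla f\|_p$, $1<p\le\infty$, for the centered Hardy--Littlewood operator $M$ \cite{Kin}. Haj\l asz and Onninen \cite{HO} extended it to all sublinear operators that are bounded on $L^p$ and commute with translations, and they asked about $p=1$. Kurka \cite{Kur} answered that question on the line. For recent work in higher dimensions see \cite{Wei1,OAI,Lon}.

Medians take the place of averages in many arguments, going back to Str\"omberg \cite{Str} and to Jawerth and Torchinsky \cite{JT}. The corresponding maximal operator is bounded on $L^p$ for every $p>0$. Its weighted theory was worked out by Martikainen and Orponen \cite{MO}, and it is used to study differentiation bases and fine properties of smooth function spaces \cite{HK,HT}. It commutes with translations but is not sublinear, so the arguments of \cite{Kin,HO} do not apply to it. To our knowledge its boundedness on $W^{1,p}$ has not been decided for any finite $p$, in any dimension.

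The contributions of this paper are the following.
\begin{enumerate}
\item We find the exact range of boundedness of the centered operator on the line (Theorem \ref{thm:line}).
\item In each dimension $n\ge2$, we prove that the centered operator is bounded for $p>4$ and unbounded for small $p$ (Theorems \ref{thm:large} and \ref{thm:small}).
\item We prove that the uncentered operator is bounded for all $p$ and $n$ (Theorem \ref{thm:unc}).
\item We show that a single level set of $M\chi_E$ is not controlled by the perimeter of $E$ (Corollary \ref{cor:level}).
\end{enumerate}

\subsection*{More detailed overview}

Throughout, $\|\cdot\|$ is either the Euclidean norm or the maximum norm on $\R^n$, and $B(x,r)$ is the corresponding open ball. Thus a ``ball'' is a Euclidean ball or a cube. For $0<s<1$ put
\[
m_s(f,B)=\sup\{t\in\R:|B\cap\{f<t\}|\le s|B|\},\qquad m(f,B)=m_{1/2}(f,B).
\]
The centered and uncentered median maximal functions are
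\[
\M f(x)=\sup_{r>0}m(|f|,B(x,r)),\qquad \tM f(x)=\sup_{B:\,x\in\overline B}m(|f|,B).
\]

\begin{question}\label{que}
For which $n$ and $p$ does $\M$ map $W^{1,p}(\R^n)$ into itself, with
\begin{equation}\label{eq:main}
\|\nabla\M f\|_p\le C\|\nabla f\|_p\,?
\end{equation}
\end{question}

Since $\M$ is bounded on $L^p$ and commutes with dilations, \eqref{eq:main} is equivalent to boundedness on $W^{1,p}$. On the line we have a complete answer. Here $\zeta$ is the Riemann zeta function.

\begin{theorem}\label{thm:line}
Let $n=1$ and $1\le p\le\infty$. Then \eqref{eq:main} holds if and only if $p>2$. For $2<p<\infty$,
\[
\|(\M f)'\|_p^p\le\big(1+2\zeta(p-1)\big)\|f'\|_p^p,
\]
and the order $(p-2)^{-1}$ of this constant as $p\downarrow2$ is optimal.
\end{theorem}

The same change of behavior occurs in all higher dimensions.

\begin{theorem}\label{thm:large}
Let $n\ge2$ and $4<p\le\infty$. Then \eqref{eq:main} holds, for Euclidean balls and for cubes.
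\end{theorem}

\begin{theorem}\label{thm:small}
Let $n\ge2$. Then \eqref{eq:main} fails, already on compactly supported Lipschitz functions,
\begin{enumerate}
\item for Euclidean balls when $1\le p<n/(n-1)$;
\item for cubes when $1\le p<2+\sqrt2$.
\end{enumerate}
\end{theorem}

For $n\ge2$ we do not determine the exact range: the exponents between those of Theorems \ref{thm:large} and \ref{thm:small} remain open.

The failure is caused by coincidences. Suppose that a level set of $f$ fills slightly less than half of every ball in a large family. A small feature of the level set near the boundary of a ball may be too weak to change this, while two features together are enough. Then each \emph{pair} of features creates a transition of $\M f$, although $f$ pays for each feature only once. This cannot happen for the uncentered operator.

\begin{theorem}\label{thm:unc}
For all $n\ge1$ and $1\le p\le\infty$, the operator $\tM$ maps $W^{1,p}(\R^n)$ into itself and $\|\nabla\tM f\|_p\le C\|\nabla f\|_p$.
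\end{theorem}

The case $p=1$ has a consequence for the Hardy--Littlewood operator itself.

\begin{corollary}\label{cor:level}
Let $n\ge1$. There is no constant $C$ such that $\Per(\{M\chi_E>1/2\})\le C\Per(E)$ for all bounded sets $E\subset\R^n$ of finite perimeter.
\end{corollary}

Indeed, by \eqref{eq:levels} below and the coarea formula, such a constant would give \eqref{eq:main} with $p=1$ for compactly supported Lipschitz functions.

\subsection*{Outline of the article}
Section \ref{sec:prelim} collects facts about medians and reduces the positive results to piecewise affine functions. Section \ref{sec:compare} relates our results and methods to the literature. Theorem \ref{thm:line} is proved in Section \ref{sec:line}, Theorem \ref{thm:unc} in Section \ref{sec:unc}, and Theorem \ref{thm:large} in Section \ref{sec:large}. Section \ref{sec:small} contains the examples for Theorem \ref{thm:small}.

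\section{Preliminaries}\label{sec:prelim}

\subsection{Basic Definitions}

Constants in $\lesssim$ depend only on $n$ and $p$ unless we say otherwise. We write $|\cdot|$ for both the Euclidean norm and Lebesgue measure, and $aB$ for the concentric dilate of $B$. For a measurable set $E$ and $B=B(x,r)$, let
\[
F_E(B)=F_E(x,r)=|B\cap E|-|B\setminus E|.
\]

For $\omega\in S^{n-1}$, lines $L$ parallel to $\omega$ are parametrized by $\omega^\perp$ with Lebesgue measure. Let $g$ be Lipschitz, let $\Sigma$ be a countable union of Lipschitz hypersurfaces, and let $\psi\ge0$ be measurable. The area formula \cite{EG} gives
\begin{align}
\int\psi\,|\partial_\omega g|\,dx&=\int_\R\int_{L\parallel\omega}\ \sum_{x\in L,\ g(x)=t}\psi(x)\,dL\,dt,\label{eq:area}\\
\int_{L\parallel\omega}\ \sum_{y\in L\cap\Sigma}\psi(y)\,dL&\le\int_\Sigma\psi\,d\Hn.\label{eq:proj}
\end{align}
Also, if $\Omega\subset S^{n-1}$ has measure $\gtrsim1$, then
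\begin{equation}\label{eq:dirs}
|v|\lesssim\int_\Omega|v\cdot\omega|\,d\omega\qquad\text{for all }v\in\R^n.
\end{equation}
We use Morse's form of the Besicovitch covering theorem (\cite{Mor}; see also \cite[Chapter I]{dG}).

\begin{theorem}\label{thm:morse}
Let $0<a<1$ and let $S\subset\R^n$ be bounded. Suppose that each $y\in S$ is assigned a ball $B_y$ with $y\in aB_y$, and that the radii are bounded. Then countably many of these balls cover $S$, and no point lies in more than $C(n,a)$ of the selected balls.
\end{theorem}

\subsection{Median Values}

If $f\in W^{1,1}(B)$, then $m(f,B)$ is the only number $t$ for which each of $\{f\ge t\}$ and $\{f\le t\}$ fills at least half of $B$. For if there were two such numbers, the truncation of $f$ between them would be a Sobolev function with exactly two values. It follows that
\begin{equation}\label{eq:char}
m(f,B)\ge t\iff F_{\{f\ge t\}}(B)\ge0,\qquad m(f,B)>t\iff F_{\{f>t\}}(B)>0.
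\end{equation}
In particular,
\begin{equation}\label{eq:levels}
\{\M f>t\}=\{M\chi_{\{|f|>t\}}>1/2\}.
\end{equation}
The same identity relates $\tM$ to the uncentered Hardy--Littlewood operator $\widetilde M$. The weak type $(1,1)$ inequality therefore gives $\|\M f\|_p\le\|\tM f\|_p\lesssim\|f\|_p$. Since $|m(f_1,B)-m(f_2,B)|\le\|f_1-f_2\|_\infty$, neither operator increases Lipschitz constants. This settles $p=\infty$.

\begin{remark}\label{rem:ramp}
All our examples have the following form. The function $0\le f\le1$ is Lipschitz and equals $1$ on a set $E$. We call $R=\{f>0\}\setminus E$ the \emph{ramp}. By \eqref{eq:char},
\begin{itemize}
\item $\M f(x)=1$ if $F_E(x,r)\ge0$ for some $r$;
\item $\M f(x)=0$ if $F_E(x,r)+2|R\cap B(x,r)|<0$ for all $r$.
\end{itemize}
If $\M f$ passes from $1$ to $0$ along a segment of length $h$, then the integral of the $p$-th power of the modulus of its derivative along that segment is at least $h^{1-p}$.
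\end{remark}

\subsection{Polyhedral Functions}

Call $f$ \emph{polyhedral} if it is nonnegative, continuous, compactly supported, and affine on each simplex of a finite triangulation of its support. When $n\ge2$ we also require that no nonzero value of $\nabla f$ be parallel to a coordinate axis.

\begin{lemma}\label{lem:approx}
Let $1\le p<\infty$ and $0\le f\in W^{1,p}(\R^n)$. There are polyhedral $f_k\to f$ in $W^{1,p}$ such that $\M f_k\to\M f$ and $\tM f_k\to\tM f$ a.e.
\end{lemma}

\begin{proof}
Interpolating smooth approximations and rotating slightly gives polyhedral $f_k\to f$ in $W^{1,p}$. Along a subsequence, $\widetilde M(f_k-f)\to0$ a.e. Let $x$ be such a point which is also a Lebesgue point of $f$. Let $B_k$ be balls with $x\in\overline{B_k}$ whose radii tend to $r\in[0,\infty]$. We use the inequality $|m(u,B)-c|\le2|B|^{-1}\int_B|u-c|$.

If $r=0$, then $m(f_k,B_k)\to f(x)$. If $r=\infty$, then $m(f_k,B_k)\to0$. Otherwise we may assume that $B_k$ tends to a ball $B$, and then $m(f_k,B_k)\to m(f,B)$ by uniqueness of the median. The first case also applies to the constant sequence $f$, so $f(x)\le\M f(x)$. Taking nearly optimal balls $B_k$ gives $\limsup\M f_k(x)\le\M f(x)$, and taking a fixed ball gives $\liminf\M f_k(x)\ge\M f(x)$. The same argument applies to $\tM$.
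\end{proof}

By weak compactness, for $1<p<\infty$ it suffices to prove our gradient bounds for polyhedral $f$. Fix such an $f$. Call $t>0$ \emph{regular} if it is not the value of $f$ at a vertex. For regular $t$, put
\[
E_t=\{f>t\},\quad \sigma_t=\Hn|_{\partial E_t},\quad W_t(B)=\int_B\frac{d\sigma_t}{|\nabla f|},\quad a_t(B)=\frac1{\sigma_t(B)}\int_B|\nabla f|\,d\sigma_t .
\]
The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\sigma_t(B)/W_t(B)\le a_t(B).
\end{equation}

Let $g$ be $\M f$ or $\tM f$. It is Lipschitz, compactly supported, and at least $f$. Let $X$ be the set of points $x$ at which $g(x)>f(x)$, the value $g(x)$ is regular, and $g$ is differentiable with nonzero gradient. Almost everywhere outside $X$ we have $\nabla g=\nabla f$ or $\nabla g=0$, so only $X$ matters.

The median $m(f,B(x,r))$ is continuous in $(x,r)$, tends to $f(x)$ as $r\to0$, and vanishes for large $r$. Hence for $x\in X$ the supremum defining $g(x)$ is attained at a ball $B_x$, which we choose measurably.

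\begin{lemma}\label{lem:grad}
Let $x\in X$ and $t=g(x)$, and let $r$ be the radius of $B_x$. Then $F_{E_t}(B_x)=0$, $\sigma_t(B_x)\gtrsim r^{n-1}$, and
\[
|\nabla g(x)|\le C_n\frac{r^{n-1}}{W_t(B_x)}\lesssim a_t(B_x),
\]
where $C_1=1$.
\end{lemma}

\begin{proof}
Write $B=B_x$. The set $\{f=t\}$ is null, so $F_{E_t}(B)=0$ by \eqref{eq:char}. The relative isoperimetric inequality then gives $\sigma_t(B)\gtrsim r^{n-1}$.

Since $|(B+h)\setminus B|\le C_nr^{n-1}|h|$, the median on $B+h$ is bounded below by a nearby quantile on $B$:
\[
g(x+h)\ge m(f,B+h)\ge m_s(f,B),\qquad s=\tfrac12-C_nr^{n-1}|h|/|B|.
\]
By the coarea formula, $|B\cap\{t-\delta\le f<t\}|\ge\delta\,(W_t(B)-o(1))$ as $\delta\downarrow0$. So the quantile gap satisfies
\[
m_{1/2}(f,B)-m_s(f,B)\le\big(C_nr^{n-1}/W_t(B)+o(1)\big)|h|.
\]
This proves the first bound for $|\nabla g(x)|$. The second follows from \eqref{eq:CS}.
\end{proof}

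\section{Comparison to Previous Work}\label{sec:compare}

Weigt \cite{Wei1} proved that $\Per(\{\widetilde M\chi_E>\lambda\})\le C_{n,\lambda}\Per(E)$ for Euclidean balls and $0<\lambda<1$. He noted that his proof relies on the level sets being unions of balls, and that the centered operator needs a different approach. Corollary \ref{cor:level} shows that the inequality itself is false for that operator. Weigt's theorem already gives a variation bound for $\tM$; Theorem \ref{thm:unc} adds weak differentiability and all $p>1$.

On the line, Bilz and Weigt \cite{BW} proved that $M$ does not increase the variation of $\chi_E$. So the number of components of $\{M\chi_E>\lambda\}$, averaged over $\lambda$, is at most the number $N$ of components of $E$. The example in Section \ref{sec:line} has about $N^2$ components at $\lambda=1/2$.

Heikkinen, Koskela and Tuominen \cite{HKT} obtained smoothness estimates for a discrete median maximal operator, in which medians are glued together by partitions of unity. That smoothing removes the effect studied here.

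Several of our tools have earlier sources. The comparison in Lemma \ref{lem:grad} is an infinitesimal form of the estimate of medians on nearby cubes by quantile gaps, due to Pasquariello and Uriarte-Tuero \cite[Lemma 5.1]{PU}. Differentiation at an optimal radius goes back to Luiro \cite{Lui}. The covering argument in Section \ref{sec:unc} is related to Weigt's boundary version of the Vitali lemma \cite{Wei2}. Measuring the distance from a half-space by the lengths of gaps along lines, and summing over scales, is an idea of Cheeger, Kleiner and Naor \cite{CKN}. Lemma \ref{lem:count} combines Dudley's random sampling argument \cite{Dud} with the count of small half-plane cuts of Alon and Gy\H ori \cite{AG}. We prove the forms of these tools that we need.

\section{The Real Line}\label{sec:line}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:line}]
Let $f$ be polyhedral, $g=\M f$, and $q=p-1>1$. Fix a regular $t$. Write $\partial E_t=\{y_1<\dots<y_N\}$ and $w_l=1/|f'(y_l)|$, and put $y_0=-\infty$, $y_{N+1}=\infty$. To each $x\in X$ with $g(x)=t$, assign the pair $i\le j$ such that $y_i,\dots,y_j$ are the points of $\partial E_t$ in $B_x$. By Lemma \ref{lem:grad}, $|g'(x)|\le(w_i+\dots+w_j)^{-1}$.

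The intervals $(\alpha,\beta)$ containing exactly $y_i,\dots,y_j$ correspond to the convex set $[y_{i-1},y_i)\times(y_j,y_{j+1}]$, and $F_{E_t}$ is affine in $(\alpha,\beta)$ there. Suppose $x_1<x_2$ are assigned the same pair. Then $F_{E_t}$ vanishes on the segment joining $B_{x_1}$ to $B_{x_2}$, so $g\ge t$ on $[x_1,x_2]$. This forces $g'(x_1)>0>g'(x_2)$. Each pair is therefore assigned to at most two points.

By Jensen's inequality, and since each index lies in at most $d$ blocks of $d$ consecutive indices,
\[
\sum_{x\in X,\ g(x)=t}|g'(x)|^q\le2\sum_{i\le j}(j-i+1)^{-q-1}\sum_{l=i}^jw_l^{-q}\le2\zeta(q)\sum_{l}|f'(y_l)|^q .
\]
Integrating in $t$ and using \eqref{eq:area} gives $\int_X|g'|^p\le2\zeta(p-1)\|f'\|_p^p$. The complement of $X$ contributes at most $\|f'\|_p^p$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:line}]
Let $z_k=-2^{-k}$ and $Z=\{z_0,\dots,z_{4N+2}\}$. Define $\Phi=\pm\dist(\cdot,Z)$ as follows. The sign is $+$ to the left of $z_0$. On the component of $\R\setminus Z$ with left endpoint $z_k$, it is $+$ if $k\equiv0,3\pmod 4$ and $-$ if $k\equiv1,2\pmod4$. Then $\Phi'=\pm1$, each $z_{4i}$ is a strict local minimum, and each $z_{4j+2}$ is a strict local maximum.

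Let $E$ be the closure of $\{\Phi'=1\}$. It is a bounded set with $6N+4$ boundary points, and
\[
F_E(x,r)=\Phi(x+r)-\Phi(x-r).
\]
Fix $0\le i<j\le N$ and put $a=z_{4i}$, $b=z_{4j+2}$, $x_{ij}=(a+b)/2$, $r_0=(b-a)/2$. The points $x_{ij}$ are distinct, and $F_E(x_{ij},r_0)=0$. We claim that
\begin{equation}\label{eq:strict}
F_E(x_{ij},r_0+h)=\Phi(b+h)-\Phi(a-h)<0\qquad\text{for }h>-r_0,\ h\ne0.
\end{equation}
After dilating by $16^i$, we have $a=-1$ and $-1/64\le b<0$. There are three cases.
\begin{itemize}
\item If $0<|h|\le1/4$, then $\Phi(a-h)=|h|>\Phi(b+h)$, because $\Phi$ is $1$-Lipschitz and has a strict local maximum at its zero $b$.
\item If $h>1/4$, then $\Phi(a-h)\ge1/2-h$, while $\Phi(b+h)\le-(b+h)\le1/64-h$.
\item If $-r_0<h<-1/4$, then $-3/4<a-h<x_{ij}<b+h<-1/4$ and $x_{ij}<-1/2$. The function $\Phi$ decreases strictly to $0$ on $[-3/4,-1/2]$ and is nonpositive on $[-1/2,-1/4]$. Hence $\Phi(a-h)>\Phi(x_{ij})>\Phi(b+h)$.
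\end{itemize}
This proves \eqref{eq:strict}. Note also that $x_{ij}\notin E$.

Let $f=(1-\dist(\cdot,E)/\eta)_+$, where $\eta$ is small depending on $N$. Then $\|f'\|_p^p=(6N+4)\eta^{1-p}$ and $\M f(x_{ij})=1$. We show that $\M f$ vanishes at $x=x_{ij}+11(j-i)\eta$. For $r$ near $r_0$,
\[
F_E(x,r)=-|x+r-b|-|x-r-a|\le-22(j-i)\eta .
\]
The interval $[a,b]$ contains $6(j-i)+4$ points of $\partial E$, so the ramp has measure at most $10(j-i)\eta$ in $B(x,r)$. For $r$ near $0$, the interval $B(x,r)$ misses the support of $f$. For the remaining $r$, \eqref{eq:strict} and $F_E(x_{ij},r)\to-\infty$ give a negative upper bound for $F_E(x,r)$ that does not depend on $\eta$. So $\M f(x)=0$ by Remark \ref{rem:ramp}.

Summing over the pairs $i<j$,
\[
\frac{\|(\M f)'\|_p^p}{\|f'\|_p^p}\ge\frac{11^{1-p}}{6N+4}\sum_{d=1}^N(N+1-d)\,d^{1-p}.
\]
As $N\to\infty$, the right side tends to $\infty$ if $p\le2$, and to $11^{1-p}\zeta(p-1)/6$ if $p>2$.
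\end{proof}

\section{The Uncentered Operator}\label{sec:unc}

\begin{proof}[Proof of Theorem \ref{thm:unc}]
Let $f$ be polyhedral and $g=\tM f$. We show that for some $c=c(n)\in(0,1)$ and all $\tau>0$,
\begin{equation}\label{eq:tail}
\int_{\{|\nabla g|>\tau\}}|\nabla g|\lesssim\int_{\{|\nabla f|>c\tau\}}|\nabla f|.
\end{equation}
Fix a regular $t$ and let $S_t=\{x\in X:g(x)=t,\ |\nabla g(x)|>\tau\}$. For $x\in S_t$, Lemma \ref{lem:grad} gives $W_t(B_x)\lesssim r^{n-1}/\tau$, where $r$ is the radius of $B_x$. Thus $\sigma_t(B_x\cap\{|\nabla f|\le c\tau\})\lesssim c\,r^{n-1}$. If $c$ is small, then
\[
\sigma_t(B_x\cap\{|\nabla f|>c\tau\})\gtrsim r^{n-1}.
\]
By Theorem \ref{thm:morse}, the union of the balls $\frac12B_x$, $x\in S_t$, is covered by a boundedly overlapping family $\{B_k\}$ chosen from the balls $B_x$. With $\Sigma=\bigcup_k\partial B_k$ we get
\[
\Hn(\Sigma)\lesssim\sigma_t(\{|\nabla f|>c\tau\}).
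\]

On each $B_x$ we have $g\ge t$. No point of $S_t$ is a local minimum of $g$, so no point of $S_t$ lies in any of these open balls. Let $\Omega_x$ be the set of directions of the rays from $x$ that meet $\frac12B_x$. It has measure $\gtrsim1$.

For $\omega\in\Omega_x$, choose $z\in\frac12B_x$ on the ray. Some $B_k$ contains $z$ but not $x$, so the segment $[x,z]$ contains a point $y\in\Sigma$. Since $(x,z]\subset B_x$, the point $x$ is the last point of $S_t$ on this line, in the direction $\omega$, that does not come after $y$. So for fixed $\omega$ the map $x\mapsto y$ is injective, and \eqref{eq:proj} gives
\[
\int_{L\parallel\omega}\#\{x\in S_t\cap L:\omega\in\Omega_x\}\,dL\lesssim\sigma_t(\{|\nabla f|>c\tau\}).
\]
Integrate in $t$ and $\omega$. Then \eqref{eq:area}, \eqref{eq:dirs} and the coarea formula give \eqref{eq:tail}.

For $p>1$, multiply \eqref{eq:tail} by $\tau^{p-2}$ and integrate in $\tau$. For $p=1$, let $f_k$ be as in Lemma \ref{lem:approx}. By \eqref{eq:tail}, the gradients $\nabla\tM f_k$ are uniformly integrable and $\|\nabla\tM f_k\|_1\lesssim\|\nabla f_k\|_1$. The Dunford--Pettis theorem allows us to pass to the limit.
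\end{proof}

\section{Proof of Theorem \ref{thm:large}}\label{sec:large}

In this section $n\ge2$. We divide $X$ according to whether $E_{g(x)}$ resembles a half-space in $B_x$. If it does, then $x$ can be matched with a point of the corresponding level surface of $f$, much as in Section \ref{sec:unc}. If it does not, the matching fails. However, such balls occur at few locations and scales, and we can bound the number of transitions of $g$ at each of them.

\subsection{Layered Balls}

\begin{definition}
Let $E$ be a bounded open set whose boundary lies in finitely many hyperplanes. For $z\notin\partial E$ and $\omega\in S^{n-1}$, the \emph{gap} $I(z,\omega)$ is the component of $(z+\R\omega)\setminus\partial E$ containing $z$. For a ball $B$ of radius $r$, let
\[
\A_\epsilon(E,B)=\{(z,\omega):I(z,\omega)\subset B\text{ and }I(z,\omega)\text{ has an endpoint in }(1-\epsilon)B\}.
\]
We say that $B$ is \emph{$\epsilon$-layered} for $E$ if this set has measure at least $\epsilon r^n$ in $\R^n\times S^{n-1}$.
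\end{definition}

\begin{lemma}\label{lem:flat}
There is $\epsilon=\epsilon(n)\in(0,1/2)$ with the following property. Suppose that $B=B(x,r)$ is not $\epsilon$-layered for $E$ and that $F_E(B)=0$. Then there is a set $\Omega\subset S^{n-1}$ of measure $\gtrsim1$ such that for every $\omega\in\Omega$ there is $0<h\le r/8$ for which
\begin{enumerate}
\item $x+h\omega\in E$;
\item each point of the segment $(x,x+h\omega]$ is the center of a ball on which $F_E>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $B=B(0,1)$. Let $\epsilon_k\to0$, and let $E_k$ satisfy the hypotheses with $\epsilon_k$. It suffices to prove the conclusion for large $k$ along a subsequence. Write $\chi_k=\chi_{E_k}$ and $\A_k=\A_{\epsilon_k}(E_k,B)$, so that $|\A_k|\to0$.

Call $z_1,z_2,z_3\in B$ \emph{alternating} for a set if $z_2$ lies on the segment $(z_1,z_3)$ and the indicator of the set takes one value at $z_1,z_3$ and the other value at $z_2$. Suppose the triple is alternating for $E_k$, that $z_2\notin\partial E_k$, and that $z_2,z_3\in(1-\epsilon_k)B$. Then $(z_2,\omega)\in\A_k$, where $\omega$ is the direction of $z_1-z_2$.

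\emph{Step 1: a subsequence converges in $L^1(B)$.} Fix $a<1$ and take $k$ large. Among the gaps on a line that meet $aB$, all but the first and the last are counted in $\A_k$. Suppose $z,z+h\omega\in aB$ and $\chi_k(z)\ne\chi_k(z+h\omega)$. Then one of $(z,\omega)$, $(z+h\omega,\omega)$ is in $\A_k$, or $z$ is within $h$ of the end of the first gap. So for $a'<a$ and small $h$,
\[
\int_{S^{n-1}}\int_{a'B}|\chi_k(z+h\omega)-\chi_k(z)|\,dz\,d\omega\lesssim h+\epsilon_k .
\]
Thus $\chi_k$ is within $O(h+\epsilon_k)$, in $L^1(a'B)$, of its average over Euclidean balls of radius $h$. For fixed $h$ these averages are equicontinuous. Hence a subsequence of $\chi_k$ converges in $L^1(B)$ to the indicator of a set $P$.

\emph{Step 2: $P$ is a half-space through $0$.} Fix $0<\vartheta<1$ and put $z_2=(1-\vartheta)z_1+\vartheta z_3$. The map $(z_1,z_3)\mapsto(z_2,\omega)$ sends Lebesgue measure on $B\times B$ to a measure with bounded density. Since $|\A_k|\to0$, for a.e.\ $(z_1,z_3)$ the triple is not alternating for $P$. Applying this near two density points of $P$, we see that every point between them is a density point of $P$. The same holds for $B\setminus P$.

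So, up to null sets, $B$ is the union of two disjoint convex sets of equal measure. A separating hyperplane bisects $B$ and hence passes through $0$. We may therefore take $P=\{y\cdot\xi>0\}$ for a unit vector $\xi$.

\emph{Step 3: the convergence is uniform on spheres.} We claim that
\begin{equation}\label{eq:spheres}
\sup_{1/2<\rho<1}\Hn\big((E_k\triangle P)\cap\partial B(0,\rho)\big)\to0 .
\end{equation}
Otherwise, along a subsequence, there are $\delta>0$, radii $\rho_k$, and sets $S_k\subset(E_k\triangle P)\cap\partial B(0,\rho_k)$ such that $\Hn(S_k)\ge\delta$ and $|y\cdot\xi|>\delta$ on $S_k$. We may assume that $\delta<1/10$.

For $y\in S_k$ and $|z_3+y/2|<\delta/10$, put $z_2=\frac34y+\frac14z_3$. Then $z_2,z_3\in B(0,\frac34\rho_k)$. The point $z_2$ is on the same side of $\partial P$ as $y$, and $z_3$ is on the other side. Since $y\in E_k\triangle P$, the triple $y,z_2,z_3$ is alternating for $E_k$ unless $z_2$ or $z_3$ lies in $E_k\triangle P$. For each $y$, this exception removes a set of $z_3$ of measure $O(|B\cap(E_k\triangle P)|)=o(1)$.

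For fixed $z_2\in B(0,\frac34\rho_k)$, radial projection from $z_2$ is a uniformly bi-Lipschitz map of $\partial B(0,\rho_k)$ onto $S^{n-1}$. Hence $|\A_k|$ is bounded below, a contradiction.

\emph{Step 4: conclusion.} Let $0<|x'|\le1/8$ and $x'\cdot\xi\ge|x'|/2$. Put $B'=B(x',1-\|x'\|)$, so that $B(0,1-2\|x'\|)\subset B'\subset B$. Since $F_{E_k}(B)=F_P(B)=0$, \eqref{eq:spheres} gives
\[
|F_{E_k}(B')-F_P(B')|\le2|(E_k\triangle P)\cap(B\setminus B')|=o(1)|x'|,
\]
uniformly in $x'$. By the symmetry of $B'$ about $x'$,
\[
F_P(B')=2|B'\cap\{0<y\cdot\xi<x'\cdot\xi\}|\gtrsim|x'|.
\]
So for large $k$ we have $F_{E_k}(B')>0$ for all such $x'$. Finally, $\chi_k\to\chi_P$ in $L^1(B)$. Hence, for large $k$ and at least half of the directions with $\omega\cdot\xi\ge1/2$, the segment $(0,\omega/8]$ meets $E_k$.
\end{proof}

From now on $\epsilon$ is this constant, $f$ is polyhedral, $g=\M f$, and $q=p-1>3$. For regular $t$, define
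\[
H_t(y)=\sup\{a_t(B):y\in(1-\epsilon)B,\ \sigma_t(B)>0\}.
\]
By Theorem \ref{thm:morse}, this maximal function satisfies a weak type $(1,1)$ bound with respect to $\sigma_t$, with a constant depending only on $n$. Interpolation and the coarea formula give
\begin{equation}\label{eq:H}
\int_0^\infty\!\!\int H_t^q\,d\sigma_t\,dt\lesssim\int_0^\infty\!\!\int|\nabla f|^q\,d\sigma_t\,dt=\|\nabla f\|_p^p .
\end{equation}

We \emph{attach} the ball $B(x,r)$ to the dyadic cube $D\ni x$ whose side length satisfies $100n\,\ell(D)\le r<200n\,\ell(D)$. Let $\tau_t(D)$ be the supremum of $a_t(B)$ over the balls $B$ that are attached to $D$ and $\epsilon$-layered for $E_t$. If there are none, put $\tau_t(D)=0$.

\begin{lemma}\label{lem:pack}
For regular $t$, we have $\sum_D\ell(D)^{n-1}\tau_t(D)^q\lesssim\int H_t^q\,d\sigma_t$.
\end{lemma}

\begin{proof}
When $\tau_t(D)>0$, choose such a ball $B_D$ with $a_t(B_D)\ge\tau_t(D)/2$. For a bounded gap $I$, let $H(I)$ be the sum of $H_t^q$ over its two endpoints. Each gap counted in $\A_\epsilon(E_t,B_D)$ has $H(I)\gtrsim\tau_t(D)^q$. Therefore
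\[
\ell(D)^{n-1}\tau_t(D)^q\lesssim\int_{S^{n-1}}\int_{L\parallel\omega}\ \sum_{I\subset L\cap B_D}\frac{|I|}{\ell(D)}H(I)\,dL\,d\omega,
\]
where $|I|$ is the length of $I$. A given gap lies in $B_D$ for $O(1)$ cubes of each size, and only when $\ell(D)\gtrsim|I|$. So the sum of $|I|/\ell(D)$ over these cubes is $O(1)$. Each point of $L\cap\partial E_t$ is an endpoint of at most two gaps, and \eqref{eq:proj} completes the proof.
\end{proof}

\subsection{Counting Transitions at One Scale}

For regular $t$, the polyhedral surface $\partial E_t$ meets the boundary of every ball in an $\Hn$-null set. For cubes this is the purpose of the condition on $\nabla f$. It follows that $F(x,r,t)=F_{E_t}(x,r)$ is $C^1$ near such $t$, with $\partial_tF=-2W_t(B(x,r))$.

By \eqref{eq:char}, $F(x',r',g(x'))\le0$ for all $x'$ and $r'$. If $x\in X$ and $B_x=B(x,r)$, then equality holds at $(x,r)$. Hence, with $t=g(x)$,
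\begin{equation}\label{eq:crit}
\partial_rF(x,r,t)=0,\qquad\nabla_xF(x,r,t)=2W_t(B_x)\nabla g(x).
\end{equation}

Call the unit vectors $e=n^{-1/2}(\pm1,\dots,\pm1)$ \emph{diagonal}. For such $e$ and any $y,y'$, the function
\begin{equation}\label{eq:order}
s\mapsto\sgn\big(\|y-se\|-\|y'-se\|\big)\quad\text{is monotone.}
\end{equation}
For the Euclidean norm, the difference of the squares is affine in $s$. For the maximum norm, $\|y-se\|=n^{-1/2}|s-\alpha(y)|+\beta(y)$ for suitable $\alpha$ and $\beta$, and the difference of two such functions is monotone.

\begin{lemma}\label{lem:count}
Let $t$ be regular, $D$ a dyadic cube, $e$ diagonal, $L$ a line parallel to $e$, and $A\ge1\ge G>0$. Let $S$ be the set of $x\in X\cap L$ such that $g(x)=t$, the ball $B_x=B(x,r)$ is attached to $D$, and
\[
\sigma_t(B_x)\le Ar^{n-1},\qquad e\cdot\nabla_xF(x,r,t)\le-Gr^{n-1}.
\]
Then $\#S\le C(n,\kappa)(A^2G^{-3})^{1+\kappa}$ for every $\kappa>0$.
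\end{lemma}

\begin{proof}
Constants in this proof depend only on $n$. Translate and dilate so that $L=\R e$, the radii lie in $[1,2)$, and $|x|\le1/100$ on $S$. Write $E=E_t$, $F=F_E$ and $\phi=2\chi_E-1$.

For a ball $B=B(x,r)$ in this range, let $R_B(\theta)$ be the distance from $0$ to $\partial B$ in the direction $\theta\in S^{n-1}$. Put
\[
V_B(\theta)=\#\{\rho\in(1/2,R_B(\theta)):\rho\theta\in\partial E\}.
\]
Then $\int V_B\,d\theta\lesssim\sigma_t(B)$.

\emph{Step 1: different points give different crossing numbers.} Let $x_1,x_2\in S$, where $x_2-x_1$ is a positive multiple of $e$ and $h=\|x_2-x_1\|\le c_1G$. Write $B_i=B_{x_i}=B(x_i,r_i)$ and $\Theta=\{V_{B_1}\ne V_{B_2}\}$. We claim that $|\Theta|\gtrsim G$ if $c_1$ is small.

Let $\tilde r$ be the point of $[r_2-h,r_2+h]$ nearest to $r_1$, and let $\tilde B=B(x_1,\tilde r)$. Either $\tilde B=B_1$, or $B_1\subset\tilde B\subset B_2$, or $B_2\subset\tilde B\subset B_1$. In every case $R_{\tilde B}$ lies between $R_{B_1}$ and $R_{B_2}$. So for a.e.\ $\theta\notin\Theta$, the function $\rho\mapsto\phi(\rho\theta)$ is constant between $R_{B_2}(\theta)$ and $R_{\tilde B}(\theta)$. Since $|R_{\tilde B}-R_{B_2}|\lesssim h$, polar coordinates give
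\begin{equation}\label{eq:polar}
F(\tilde B)-F(B_2)=\int_{S^{n-1}}\phi(R_{B_2}(\theta)\theta)\,\frac{R_{\tilde B}(\theta)^n-R_{B_2}(\theta)^n}{n}\,d\theta+O(h|\Theta|).
\end{equation}

The map $(x,r)\mapsto R_B^n/n\in L^1(S^{n-1})$ has a first order Taylor expansion with remainder $O(h^2)$. For Euclidean balls it is smooth. For cubes, $R_B(\theta)$ is uniformly Lipschitz in $(x,r)$. It is also affine in $(x,r)$ as long as the ray leaves through the same face, and that face changes only for a set of $\theta$ of measure $O(h)$.

Differentiation under the integral sign shows that the linear term in \eqref{eq:polar} is the differential of $F$ at $B_2$. By \eqref{eq:crit} and the hypothesis, this term equals $(x_1-x_2)\cdot\nabla_xF(B_2)\ge Gh$. On the other hand $F(B_2)=0$, and $F(\tilde B)\le0$ because $g(x_1)=t$. Thus
\[
0\ge Gh-Ch^2-Ch|\Theta|,
\]
which proves the claim.

\emph{Step 2: sampling.} Let $J=\lceil C_2A/G\rceil$, with $C_2$ large. On each ray from $0$, take the first $J$ points of $\partial E$ beyond distance $1/2$, or all of them if there are fewer. Let $\nu$ be the integral, in $\theta$, of counting measure on these points. Then
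\[
\nu(\R^n)\lesssim A/G,\qquad\nu(B_x)\lesssim A\quad\text{for }x\in S.
\]
By Chebyshev's inequality, $|\{V_{B_1}\ge J\}|\lesssim G/C_2$. So for the pairs considered in Step 1,
\[
\nu(B_1\triangle B_2)\ge|\Theta\setminus\{V_{B_1}\ge J\}|\gtrsim G.
\]

Take any $N\ge2$ points of $S$. Let $Z$ be a Poisson point process with intensity $C_3G^{-1}(\log N)\,\nu$, with $C_3$ large. Each of the sets $B_1\triangle B_2$ above misses $Z$ with probability at most $N^{-4}$. By the Poisson tail bound, each of the $N$ balls contains more than $CAG^{-1}\log N$ points of $Z$ with probability at most $N^{-4}$. Markov's inequality controls $\#Z$. Hence there are a finite set $Z$ and an integer $k\ge1$ such that
\[
\#Z\lesssim AG^{-2}\log N,\qquad\#(Z\cap B_x)\le k\lesssim AG^{-1}\log N
\]
for our $N$ points, and such that two of these points within distance $c_1G$ of each other have different sets $Z\cap B_x$.

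\emph{Step 3: sweeping.} For $x\in L$, order $Z$ by distance from $x$, breaking ties by a fixed enumeration. The set $Z\cap B_x$ is an initial segment of this order, of length at most $k$. By \eqref{eq:order}, each pair of elements of $Z$ changes its relative order at most once as $x$ moves along $L$. So we can pass through the orders of our $N$ points, in succession, by adjacent transpositions that exchange each pair at most once.

A transposition of the positions $j$ and $j+1$ changes only the initial segment of length $j$. If $j\le k$, charge it to the element that moves back. The other element stays ahead of it from then on, so no element is charged more than $k$ times. There are therefore at most $k\,\#Z$ such transpositions.

Divide $L\cap B(0,1)$ into $O(1/G)$ segments of length at most $c_1G$. The points in one segment have distinct sets $Z\cap B_x$. Their number is thus at most $k+1$ plus the number of charged transpositions in that segment. Altogether,
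\[
N\lesssim k/G+k\,\#Z\lesssim A^2G^{-3}\log^2N,
\]
and the lemma follows.
\end{proof}

\subsection{Conclusion of the Proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Let $X_2$ be the set of $x\in X$ for which $B_x$ is $\epsilon$-layered for $E_{g(x)}$, and let $X_1=X\setminus X_2$.

\emph{The set $X_1$.} Let $x\in X_1$ and $t=g(x)$. Let $\Omega_x$ be the set of all directions for which the conclusion of Lemma \ref{lem:flat} holds with $E=E_t$ and $B=B_x$. For $\omega\in\Omega_x$ we have $f(x)<t<f(x+h\omega)$, so the segment $(x,x+h\omega)$ contains a point $y\in\partial E_t$. This point lies in $(1-\epsilon)B_x$, and Lemma \ref{lem:grad} gives $|\nabla g(x)|\lesssim H_t(y)$.

By \eqref{eq:char}, $g>t$ on $(x,y]$. So $x$ is the last point before $y$ on this line at which $g\le t$, and for fixed $t$ and $\omega$ the map $x\mapsto y$ is injective. By \eqref{eq:dirs}, \eqref{eq:area}, \eqref{eq:proj} and \eqref{eq:H},
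\[
\int_{X_1}|\nabla g|^p\lesssim\int_{S^{n-1}}\int_{\{x\in X_1:\,\omega\in\Omega_x\}}|\nabla g|^q|\partial_\omega g|\,dx\,d\omega
\lesssim\int_0^\infty\!\!\int H_t^q\,d\sigma_t\,dt\lesssim\|\nabla f\|_p^p .
\]

\emph{The set $X_2$.} The diagonal directions span $\R^n$ and come in opposite pairs. It therefore suffices to estimate $\int|\partial_eg|^p$ over $X_e=\{x\in X_2:\partial_eg(x)<0\}$, for each diagonal $e$.

Let $x\in X_e$ and $t=g(x)$, and let $B_x=B(x,r)$ be attached to $D$. We know that $\sigma_t(B_x)\gtrsim r^{n-1}$ and $|\nabla_xF|\lesssim r^{n-1}$. So there are powers of two $A\ge1\ge G$ for which the inequalities in Lemma \ref{lem:count} hold, and for which
\[
\sigma_t(B_x)\gtrsim Ar^{n-1},\qquad|e\cdot\nabla_xF|\lesssim Gr^{n-1}.
\]
By \eqref{eq:crit} and \eqref{eq:CS},
\[
|\partial_eg(x)|=\frac{|e\cdot\nabla_xF|}{2W_t(B_x)}\lesssim\frac GA\,a_t(B_x)\le\frac GA\,\tau_t(D).
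\]

Choose $\kappa>0$ with $3(1+\kappa)<q$. Fix $t$, $D$, and a line parallel to $e$. By Lemma \ref{lem:count}, the sum of $|\partial_eg(x)|^q$ over the corresponding points of that line is at most a constant times
\[
\tau_t(D)^q\sum_{A,G}(G/A)^q(A^2G^{-3})^{1+\kappa}\lesssim\tau_t(D)^q .
\]
The lines parallel to $e$ that meet $D$ have measure $\lesssim\ell(D)^{n-1}$. Hence \eqref{eq:area}, Lemma \ref{lem:pack} and \eqref{eq:H} give
\[
\int_{X_e}|\partial_eg|^p\lesssim\int_0^\infty\sum_D\ell(D)^{n-1}\tau_t(D)^q\,dt\lesssim\|\nabla f\|_p^p .\qedhere
\]
\end{proof}

\section{Kinnunen's Inequality Fails for Small $p$}\label{sec:small}

\subsection{A Balanced Background}

Let $n\ge2$, and let $E_0$ be a cone with vertex $0$ such that $F_{E_0}(0,1)=0$. For small $\mu\ge0$, put
\[
E_1=\big(B(0,1)\setminus B(0,c)\big)\cup\big(E_0\cap B(0,3)\setminus B(0,1)\big),
\]
where $c$ is chosen so that $F_{E_1}(0,1)=-\mu$. Then $c\downarrow2^{-1/n}$ as $\mu\downarrow0$.

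\begin{lemma}\label{lem:back}
There are $c_0>0$, $0<\rho_0\le1/10$ and $1/2<r_1<1$, depending only on $n$, such that for small $\mu$ and $\|x\|\le\rho_0$:
\begin{enumerate}
\item $F_{E_1}(x,r)\le-c_0r^n$ if $r\le r_1$ or $r\ge5$;
\item $F_{E_1}(x,r)\le F_{E_0}(x,r)-\mu$ if $r\ge r_1$, with equality if $3/2\le r\le5/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $r_1\in(2^{-1/n},1)$. For $r\le r_1$, the density of $E_1$ in $B(0,r)$ is at most $1-(2r_1^n)^{-1}<1/2$, and $E_1$ stays away from $0$. For $r\ge5$, its density in any ball of radius $r$ is at most $(3/5)^n$. This gives (1) when $\rho_0$ is small.

For (2), we may assume that $B(x,r)\supset B(0,c)$. The function $2(\chi_{E_1}-\chi_{E_0})$ has integral $-\mu$ over $B(0,1)$. It is nonnegative on $B(0,1)\setminus B(0,c)$, zero on $B(0,3)\setminus B(0,1)$, and nonpositive outside $B(0,3)$.
\end{proof}

In both examples below, the part of $\{f>0\}$ outside $E_1$ has small measure and misses $B(0,2/3)$. By Lemma \ref{lem:back}(1), the second condition in Remark \ref{rem:ramp} then holds automatically for $r\le r_1$ and for $r\ge5$. We need only consider $r_1\le r\le5$.

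\subsection{Euclidean Balls}

\begin{proof}[Proof of Theorem \ref{thm:small}(1)]
Fix an integer $k>n+1$ so large that
\begin{equation}\label{eq:k}
(n-1)p-n+n(n+1)/k<0.
\end{equation}
Constants in this proof may depend on $k$. Let $E_0=\{\operatorname{Im}(y_1+iy_2)^k>0\}$. The function $\phi_0=2\chi_{E_0}-1$ changes sign under rotation by $\pi/k$ in the $(y_1,y_2)$-plane. It is therefore orthogonal on $S^{n-1}$ to all polynomials of degree less than $k$. We have
\[
F_{E_0}(x,r)=\frac1n\int_{S^{n-1}}\phi_0(\theta)\Big(x\cdot\theta+\sqrt{r^2-|x|^2+(x\cdot\theta)^2}\Big)^n d\theta .
\]
The Taylor coefficients of the second factor in $x$, of order less than $k$, are such polynomials in $\theta$. Hence $|F_{E_0}(x,r)|\lesssim|x|^k$ for $|x|\le\rho_0$ and $r_1\le r\le5$.

Let $\delta$ be small, $\rho=\delta^{(n+1)/k}$, and $J=\lfloor\rho/(200\delta)\rfloor$. Let $a$ range over the number $2$ and the numbers $a_j=-2-100j\delta$, $0\le j\le J$. For each $a$, let $S_a^+$ and $S_a^-$ be the balls of radius $\delta$ centered at
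\[
ae_1\pm2\delta e_2\qquad\text{and}\qquad(a+10\delta\sgn a)e_1\mp2\delta e_2 .
\]
We choose the signs so that $S_a^+$ misses $E_0$ and $S_a^-\subset E_0$. Put $v=2|S_a^+|\approx\delta^n$ and $\mu=3v/2$, and let
\[
E=\Big(E_1\cup\bigcup_aS_a^+\Big)\setminus\bigcup_aS_a^- .
\]

Let $|x|\le\rho$ and $d_a=|x-ae_1|$. The distances from $x$ to points of $S_a^+$ lie in $d_a+(-2\delta,2\delta)$, and those to points of $S_a^-$ lie in $d_a+(8\delta,12\delta)$. So the pair $S_a^\pm$ adds to $F_E(x,r)$ an amount in $[0,v]$. This amount is $v$ when $r=d_a+5\delta$, and it is $0$ unless $|r-d_a-5\delta|<7\delta$. Note also that $F_{E_0}(x,r)=O(\delta^{n+1})=o(v)$.

If $x_1=-50j\delta$, then $d_2=d_{a_j}$. With $r=d_2+5\delta$, Lemma \ref{lem:back} gives $F_E(x,r)\ge2v-\mu-o(v)>0$. If instead $x_1=-50j\delta-25\delta$, then any two of the numbers $d_a$ differ by more than $14\delta$. At most one pair contributes for each $r$, and so $F_E(x,r)\le-v/4$ for $r_1\le r\le5$.

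Let $f=(1-\dist(\cdot,E)/\eta)_+$. For $\eta\le\delta$, the ramp has measure $\lesssim(1+J\delta^{n-1})\eta\lesssim\eta$. Choose $\eta\approx\delta^n$ so that this measure is less than $v/8$. Then $\|\nabla f\|_p^p\lesssim\delta^{n(1-p)}$.

Consider a line parallel to $e_1$ within distance $\rho/2$ of $0$. By Remark \ref{rem:ramp}, $\M f$ passes from $1$ to $0$ on each of $J$ disjoint segments of this line, of length $25\delta$. Hence
\[
\frac{\|\nabla\M f\|_p^p}{\|\nabla f\|_p^p}\gtrsim\frac{\rho^{n-1}J\delta^{1-p}}{\delta^{n(1-p)}}\approx\rho^n\delta^{(n-1)p-n}.
\]
By \eqref{eq:k}, this tends to infinity as $\delta\to0$.
\end{proof}

\subsection{Cubes}

For cubes the background can be balanced exactly. We can also place many groups of features near a corner, in such a way that each relevant cube contains only one group.

\begin{proof}[Proof of Theorem \ref{thm:small}(2)]
First let $n=2$, and let $E_0=\{y_2(2|y_1|-|y_2|)>0\}$. Suppose $\|x\|\le1/10$ and $r\ge1/2$. The part of $B(x,r)$ above the horizontal axis contributes $(r+x_2)(r-x_2)$ to $F_{E_0}(x,r)$, and the part below contributes the negative of this. So $F_{E_0}(x,r)=0$.

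\emph{Step 1: the set.} Let $\ell$ be small and $K=\lfloor\ell^{-(p-1)/p}\rfloor$. Put
\[
U=\{i\ell/K:0\le i<K\},\qquad V=\{i\ell/K^2:0\le i<K\}.
\]
The difference set $U-V\subset(-\ell,\ell)$ has $K^2$ elements. Let $U^*\subset(0,\infty)$ be the set on which $\dist(\cdot,U)$ is increasing, and define $V^*$ in the same way. For all real $u$,
\begin{equation}\label{eq:saw}
u-2|U^*\cap(-\infty,u)|=-\dist(u,U),
\end{equation}
and similarly for $V$. For integers $0\le j\le\rho_0/(100\ell)$, put $b_j=(2+10j\ell,\,2-10j\ell)$ and
\[
N_j=b_j+\Big(\big(U^*\times(-2\ell,-\ell)\big)\cup\big((-2\ell,-\ell)\times V^*\big)\Big).
\]
Define
\begin{align*}
S^-&=(3/2,3)^2\cap\Big(\{y_1+y_2>4+5\ell\}\cup\bigcup_jN_j\Big),\\
S^+&=\big((0,\ell/2)\times(6/5,3)\big)\cup\big((6/5,3)\times(-\ell/2,0)\big).
\end{align*}
Then $S^-\subset E_0$, and $S^+$ misses $E_0$. Take $\mu=8\ell/5$ and $E=(E_1\cup S^+)\setminus S^-$.

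\emph{Step 2: the function $F_E$.} Let $\|x\|\le\rho_0$, and suppose that $|x_1-x_2-20j\ell|<\ell$ for one of our indices $j$. Write $B=B(x,r)$, and let $(u,v)=(x_1+r,x_2+r)-b_j$ be the position of its upper right corner relative to $b_j$. Then $u-v=x_1-x_2-20j\ell$.

If $r_1\le r\le3/2$, then $F_E(B)\le-\mu+2|S^+\cap B|\le-4\ell/5$. If $5/2\le r\le5$, then $|S^-\cap B|\gtrsim1$, so $F_E(B)$ is less than a negative constant.

Let $3/2\le r\le5/2$. Then $2|S^+\cap B|=\ell(u+v)+\mu$, and hence $F_E(B)=\ell(u+v)-2|S^-\cap B|$. Since $|u-v|<\ell$,
\[
|N_j\cap B|=\ell\,|U^*\cap(-\infty,u)|+\ell\,|V^*\cap(-\infty,v)|.
\]
By \eqref{eq:saw},
\begin{equation}\label{eq:FE}
F_E(B)\le-\ell\big(\dist(u,U)+\dist(v,V)\big)\le-\ell\dist(u-v,U-V).
\end{equation}
If $u,v\le2\ell$, then $B$ meets $S^-$ only in $N_j$, and the first inequality is an equality. Call such cubes \emph{tight}. For all the other radii in $[r_1,5]$, we have shown that $F_E(B)\le-\ell^2$.

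\emph{Step 3: the function $f$.} For $\eta$ small depending on $\ell$, let
\[
f=\min\Big\{\Big(1-\frac{\dist(\cdot,E_1\cup S^+)}\eta\Big)_+,\ \Big(1-\frac{K\ell\dist(\cdot,\R^2\setminus S^-)}{\eta}\Big)_+\Big\}.
\]
The first function in the minimum lies strictly between $0$ and $1$ on a set of measure $\lesssim\eta$. Each $N_j$ contributes length $\lesssim K\ell$ to $\partial S^-$, because its unbounded pieces enter the half-plane $\{y_1+y_2>4+5\ell\}$ within distance $O(\ell)$. Thus the second function lies strictly between $0$ and $1$ on a set of measure $\lesssim\eta/\ell$, of which a tight cube contains only $O(\eta)$. Therefore
\[
\|\nabla f\|_p^p\lesssim\eta^{1-p}(1+K^p\ell^{p-1})\lesssim\eta^{1-p}.
\]

Suppose that $x_1-x_2-20j\ell\in U-V$. Some radius gives $(u,v)\in U\times V$, and then $F_E(B)=0$. So $\M f(x)=1$. Now replace $x$ by $x'=x+(C\eta/\ell)e_1$, where $C$ is a large absolute constant. By \eqref{eq:FE}, $F_E\le-C\eta$ on the tight cubes centered at $x'$, and the ramp has measure $O(\eta)$ in them. On the other cubes $F_E\le-\ell^2$, and the whole ramp has measure $O(\eta/\ell)$. Hence $\M f(x')=0$ by Remark \ref{rem:ramp}.

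Each horizontal line with $|x_2|\le\rho_0/2$ contains $\gtrsim K^2/\ell$ such points $x$. We conclude that
\[
\frac{\|\nabla\M f\|_p^p}{\|\nabla f\|_p^p}\gtrsim\frac{K^2}{\ell}\,\ell^{p-1}\approx\ell^{\,p-4+2/p}.
\]
The exponent is negative for $1\le p<2+\sqrt2$. Letting $\ell\to0$ completes the proof for $n=2$.

\emph{Step 4: higher dimensions.} Write $y=(y',y'')\in\R^2\times\R^{n-2}$. Let $0\le\psi\le1$ be a compactly supported Lipschitz function equal to $1$ on $[-2,2]^{n-2}$. For a planar example $f$, put $f_T(y)=f(y')\psi(y''/T)$.

Only squares of bounded size give $f$ a positive median, and $f_T(y)\le f(y')$. So for large $T$ we have $\M f_T(x)=\M f(x')$ whenever $\|x''\|\le T$. Also,
\[
\|\nabla f_T\|_p^p\lesssim T^{n-2}\big(\|\nabla f\|_p^p+T^{-p}\|f\|_p^p\big).
\]
Letting $T\to\infty$, we see that \eqref{eq:main} in $\R^n$ would imply \eqref{eq:main} for the planar examples, which we have just disproved.
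\end{proof}

\begin{thebibliography}{CKN}

\bibitem[AG]{AG} N. Alon and E. Gy\H ori, \emph{The number of small semispaces of a finite set of points in the plane}, J. Combin. Theory Ser. A \textbf{41} (1986), 154--157.

\bibitem[BW]{BW} C. Bilz and J. Weigt, \emph{The one-dimensional centred maximal function diminishes the variation of indicator functions}, arXiv:2107.12404.

\bibitem[CKN]{CKN} J. Cheeger, B. Kleiner, and A. Naor, \emph{Compression bounds for Lipschitz maps from the Heisenberg group to $L_1$}, Acta Math. \textbf{207} (2011), 291--373.

\bibitem[dG]{dG} M. de Guzm\'an, \emph{Differentiation of integrals in $\R^n$}, Lecture Notes in Math. 481, Springer, 1975.

\bibitem[Dud]{Dud} R. M. Dudley, \emph{Central limit theorems for empirical measures}, Ann. Probab. \textbf{6} (1978), 899--929.

\bibitem[EG]{EG} L. C. Evans and R. F. Gariepy, \emph{Measure theory and fine properties of functions}, CRC Press, 1992.

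\bibitem[HO]{HO} P. Haj\l asz and J. Onninen, \emph{On boundedness of maximal functions in Sobolev spaces}, Ann. Acad. Sci. Fenn. Math. \textbf{29} (2004), 167--176.

\bibitem[HK]{HK} T. Heikkinen and J. Kinnunen, \emph{A median approach to differentiation bases}, Atti Accad. Naz. Lincei Cl. Sci. Fis. Mat. Natur. \textbf{30} (2019), 41--66.

\bibitem[HKT]{HKT} T. Heikkinen, P. Koskela, and H. Tuominen, \emph{Approximation and quasicontinuity of Besov and Triebel--Lizorkin functions}, Trans. Amer. Math. Soc. \textbf{369} (2017), 3547--3573.

\bibitem[HT]{HT} T. Heikkinen and H. Tuominen, \emph{Approximation by H\"older functions in Besov and Triebel--Lizorkin spaces}, arXiv:1504.02585.

\bibitem[JT]{JT} B. Jawerth and A. Torchinsky, \emph{Local sharp maximal functions}, J. Approx. Theory \textbf{43} (1985), 231--270.

\bibitem[Kin]{Kin} J. Kinnunen, \emph{The Hardy--Littlewood maximal function of a Sobolev function}, Israel J. Math. \textbf{100} (1997), 117--124.

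\bibitem[Kur]{Kur} O. Kurka, \emph{On the variation of the Hardy--Littlewood maximal function}, Ann. Acad. Sci. Fenn. Math. \textbf{40} (2015), 109--133.

\bibitem[Lon]{Lon} Z. Long, \emph{Endpoint gradient bounds for centered convex maximal operators and probability kernels}, arXiv:2610.35760.

\bibitem[Lui]{Lui} H. Luiro, \emph{Continuity of the maximal operator in Sobolev spaces}, Proc. Amer. Math. Soc. \textbf{135} (2007), 243--251.

\bibitem[MO]{MO} H. Martikainen and T. Orponen, \emph{A characterization of the boundedness of the median maximal function on weighted $L^p$ spaces}, arXiv:1105.5987.

\bibitem[Mor]{Mor} A. P. Morse, \emph{Perfect blankets}, Trans. Amer. Math. Soc. \textbf{61} (1947), 418--442.

\bibitem[OAI]{OAI} OpenAI, \emph{An endpoint gradient bound for the centered disk maximal operator}, preprint, 2026.

\bibitem[PU]{PU} M. Pasquariello and I. Uriarte-Tuero, \emph{Medians, oscillations, and distance functions}, preprint, 2025.

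\bibitem[Str]{Str} J.-O. Str\"omberg, \emph{Bounded mean oscillation with Orlicz norms and duality of Hardy spaces}, Indiana Univ. Math. J. \textbf{28} (1979), 511--544.

\bibitem[We1]{Wei1} J. Weigt, \emph{Variation of the uncentered maximal characteristic function}, arXiv:2004.10485.

\bibitem[We2]{Wei2} J. Weigt, \emph{A Vitali-type lemma for the boundary}, preprint.

\end{thebibliography}

\end{document}
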